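\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=14.66cm,top=2.52cm,bottom=2.52cm]{geometry}
\usepackage{hyperref}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Waves in a random medium:\\ A short proof of the number estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breteaux and Nier showed that the Schr\"odinger equation with a weak gaussian
random potential, in dimension $d\geq 3$, propagates exponential moments of the
Fock space number operator over macroscopic times. We give a short proof of
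their theorem, with the same hypotheses and a slightly better bound. The
endpoint Strichartz estimates are applied in the position variable of the
particle, so that no change of variables is needed. The Dyson series is then
summed directly: in the term of order $k$, both the time interval and the loss
of weight are divided into $k$ equal parts, and the resulting bound is
geometric.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A quantum wave moving in a random potential of size $\sqrt h$ is appreciably
scattered after a time of order $1/h$. On this kinetic time scale,
Spohn~\cite{Spo} and Erd\H{o}s and Yau~\cite{ErYa} derived a linear Boltzmann
equation by analysing the Feynman graphs of the Dyson series. Their initial data
are independent of the potential, a property which the evolution destroys at
once. For a gaussian potential the problem can be written in a bosonic Fock
space, as in \cite{Bre}, and the number operator $N$ then measures how strongly
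the wave depends on the potential. Breteaux and Nier \cite[Theorem~5.1]{BN}
proved that a bound on $\|e^{\alpha_1N}u(0)\|$ gives a bound on
$\|e^{\alpha N}u(t)\|$ for $0\leq\alpha<\alpha_1$ and
$|ht|<\gamma(\alpha_1-\alpha)$, uniformly in $h$. The profile of the potential
only has to belong to the scale invariant space $L^{2d/(d+2)}(\rz^d)$.

Their proof, the only one known to us, has three stages. The equation is first
rewritten in terms of the center of mass of the bosons. Duhamel's formula is
then split into a system for three unknowns, measured in $L^\infty$, $L^2$ and
$L^1$ norms in time with singular weights. Finally this system is shown to be a
contraction, in the spirit of Nirenberg's proof of the Cauchy-Kowalevski
theorem~\cite{Nir}, by estimating its six entries with the help of dyadic
decompositions and several families of equivalent norms.

All three stages can be dispensed with, thanks to two observations. The first is
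that the original coordinates are already suitable. The free dynamics acts on
the position $x$ of the particle alone, and the creation and annihilation
operators satisfy the required $L^p$-estimates in this same variable. The second
is that a single Strichartz norm is enough. In this norm, a collision occurring
in a time interval $I$ costs a factor $C\sqrt{h|I|/\delta}$ when the exponent of
the weight is lowered by $\delta$. This factor does not change if $|I|$ and
$\delta$ are both divided by $k$, and there are at most $4^k$ ways to place $k$
ordered collisions in $k$ subintervals. The Dyson series is therefore dominated
by a geometric series.

The ingredients have the following origins. The use of the endpoint estimates of
Keel and Tao~\cite{KeTa} for this problem is due to \cite{BN}, as are the use of
Young's inequality for the creation operator and the weights $e^{\alpha N}$.
Dividing the loss of weight equally among the factors of an iterate is
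Ovsyannikov's method (see \cite{Ovs,Fin}). Bounding a time ordered integral by
subdividing the time interval is also classical (see e.g.\ \cite{ChKi,Lyo}). The
closest instance is the work of Black, Drogin and Hern\'andez~\cite{BDH}, who
control the $k$-th Dyson term of a random Schr\"odinger operator at time $t$ by
the first term at time $t/k$. They obtain operator norm bounds with high
probability for a potential cut off to a ball, with logarithmic losses, and do
not consider number estimates.

Some features and limits of this article are worth noting:
\begin{itemize}
\item The proof rests on the theorem of Keel and Tao, as in \cite{BN}, and on
  elementary inequalities. No estimate of \cite{BN} is assumed.
\item The bound obtained does not blow up at the end of the time interval.
\item An interpolation argument extends the number estimates to all macroscopic
  times, with a decaying exponent.
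\item Nothing is claimed about the limiting kinetic equation, or about the
  dimensions $d\leq2$.
\end{itemize}

The main result is Theorem~\ref{th:main}. Its proof consists of
Lemma~\ref{le:aa}, Proposition~\ref{pr:iter} and the summation of a geometric
series.

\medskip
\noindent\textbf{Outline of the article.}
\begin{description}
\item[a)] Section~\ref{sec:fock} states the problem in the Fock space.
\item[b)] Section~\ref{sec:Lp} contains the bounds on the creation and
  annihilation operators.
\item[c)] Section~\ref{sec:stri} recalls the Strichartz estimates and bounds the
  terms of the Dyson series.
\item[d)] Section~\ref{sec:main} gives the main theorem and its extension to all
  macroscopic times.
\item[e)] Section~\ref{sec:system} is not needed for the number estimates. It
  recovers the assertions of \cite{BN} about their auxiliary system, so that
  their theorem is also obtained in its original wording.
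\end{description}

Throughout, $d\geq3$, $p'$ is the exponent conjugate to $p$, and
\[
r=\frac{2d}{d-2}\,,\qquad r'=\frac{2d}{d+2}\,.
\]
The symbol $\lesssim$ hides a constant depending only on $d$. Estimates are
proved for $t\geq0$, and negative times follow by complex conjugation.

\section{The random field in the Fock space}
\label{sec:fock}

\subsection{Spaces and operators}

Let $(Z,\mathbf{dz})$ be a sigma-finite space of parameters, on which no
operator will act. We consider sequences $f=(f_n)_{n\geq0}$ of functions
$f_n(x,Y,z)$ of $x\in\rz^d$, $Y=(y_1,\dots,y_n)\in\rz^{dn}$ and $z\in Z$, which
are symmetric in $y_1,\dots,y_n$. The number operator is $(Nf)_n=nf_n$. For
$1<p<\infty$ and $\alpha\in\rz$, let $X^p_\alpha$ be the Banach space with norm
\[
\|f\|_{X^p_\alpha}^2=\sum_{n\geq0}e^{2\alpha n}\int_{\rz^{dn}\times Z}
\|f_n(\cdot,Y,z)\|_{L^p(\rz^d_x)}^2~dY\,\mathbf{dz}\,.
\]
Thus $\cH=X^2_0$ is the tensor product of $L^2(\rz^d\times Z)$ with the bosonic
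Fock space over $L^2(\rz^d)$, and $\|f\|_{X^2_\alpha}=\|e^{\alpha N}f\|_\cH$.
The creation and annihilation operators with profile $V$, centered at the
particle, are
\begin{align*}
(a^*(V)f)_n(x,Y)&=\frac1{\sqrt n}\sum_{j=1}^nV(y_j-x)\,
  f_{n-1}\big(x,(y_i)_{i\neq j}\big)\,,\qquad (a^*(V)f)_0=0\,,\\
(a(V)f)_{n-1}(x,y_1,\dots,y_{n-1})&=\sqrt n\int_{\rz^d}\overline{V(y_n-x)}\,
  f_n(x,y_1,\dots,y_n)~dy_n\,.
\end{align*}

\subsection{The model problem}
\label{sec:model}

Let $W$ be the white noise on $\rz^d$ and
$\mathcal V(x)=\int V(y-x)\,W(dy)$, with $V\in L^2(\rz^d;\rz)$. The Wiener chaos
decomposition identifies the square integrable random functions of $(x,z)$ with
$\cH$, and it turns the multiplication by $\mathcal V$ into $a^*(V)+a(V)$
(see \cite{Jan}). The random Schr\"odinger equation becomes
\begin{equation}
\label{eq:model}
i\partial_tu=-\Delta_xu+\sqrt h\,[a^*(V)+a(V)]\,u\,,\qquad u(0)=u_0\,.
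\end{equation}
A continuous $\cH$-valued function is called a solution if each component $u_n$
satisfies its equation in the sense of distributions, or equivalently Duhamel's
formula. For $V\in H^2(\rz^d;\rz)$, the Hamiltonian is essentially self-adjoint
on the finite particle vectors which are Schwartz functions of $x$
\cite[Proposition~4.4]{Bre}. Testing against those vectors shows that its
unitary group $U_{\mathcal V}(t)$ provides a solution. For $V\in L^{r'}$, the
equation is understood through Duhamel's formula, as in
Definition~\ref{de:sol} below.

In \cite{BN}, equation \eqref{eq:model} is conjugated by the shift
$y_j\mapsto y_j+x$, the Fourier transform in $x$ and the passage to the center
of mass of $y_1,\dots,y_n$. These transformations are unitary and commute with
$N$, so they do not affect the norms $\|e^{\alpha N}\cdot\|_\cH$.

\section{$L^p_x$-estimates for $a^*(V)$ and $a(V)$}
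\label{sec:Lp}

\begin{lemma}
\label{le:aa}
Let $2\leq p<\infty$, $V\in L^{p'}(\rz^d;\cz)$ and $\alpha<\beta$. Then
\[
\|a^*(V)f\|_{X^{p'}_\alpha}\leq
\frac{e^{\beta}\|V\|_{L^{p'}}}{2\sqrt{\beta-\alpha}}\,\|f\|_{X^2_\beta}\,,
\qquad
\|a(V)f\|_{X^2_\alpha}\leq
\frac{e^{-\alpha}\|V\|_{L^{p'}}}{2\sqrt{\beta-\alpha}}\,\|f\|_{X^p_\beta}\,.
\]
\end{lemma}

\begin{proof}
For $g\in L^2(\rz^d)$, Young's inequality $L^1*L^{2/p'}\subset L^{2/p'}$ gives
\[
\int_{\rz^d}\|V(y-\cdot)\,g\|_{L^{p'}}^2~dy
=\big\||V|^{p'}*|g|^{p'}\big\|_{L^{2/p'}}^{2/p'}
\leq\|V\|_{L^{p'}}^2\|g\|_{L^2}^2\,.
\]
Apply this to each of the $n$ terms of $(a^*(V)f)_n$, with $y=y_j$, and
integrate in the other variables. This yields the first of the two bounds
\[
\|(a^*(V)f)_n\|_{X^{p'}_0}\leq\sqrt n\,\|V\|_{L^{p'}}\|f_{n-1}\|_{X^2_0}\,,
\qquad
\|(a(V)f)_{n-1}\|_{X^2_0}\leq\sqrt n\,\|V\|_{L^{p'}}\|f_n\|_{X^p_0}\,.
\]
The second follows by H\"older's inequality from
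$\langle g,a(V)f\rangle=\langle a^*(V)g,f\rangle$. With $\delta=\beta-\alpha$,
the weights multiply these bounds by $e^{\beta}e^{-\delta n}$ and
$e^{-\alpha}e^{-\delta n}$ respectively. We conclude with
$\sqrt n\,e^{-\delta n}\leq(2e\delta)^{-1/2}\leq\frac12\delta^{-1/2}$.
\end{proof}

\section{Strichartz estimates in the position of the particle}
\label{sec:stri}

\subsection{The endpoint estimates}

Set
\[
U(t)=e^{it\Delta_x}\,,\qquad (Uf)(t)=U(t)f\,,\qquad
(DF)(t)=-i\int_0^tU(t-s)F(s)~ds\,.
\]
We use the following case of \cite[Theorem~1.2 and Corollary~1.4]{KeTa}. There
is a constant $C_S\geq1$, depending only on $d$, such that for all $T>0$, all
scalar functions $f,F$ and all pairs
$(q,p),(\tilde q,\tilde p)\in\{(\infty,2),(2,r)\}$,
\begin{equation}
\label{eq:KT}
\|Uf\|_{L^q([0,T];L^p_x)}\leq C_S\|f\|_{L^2_x}\,,\qquad
\|DF\|_{L^q([0,T];L^p_x)}\leq C_S\|F\|_{L^{\tilde q'}([0,T];L^{\tilde p'}_x)}\,.
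\end{equation}
Moreover $Uf$ and $DF$ are continuous with values in $L^2_x$.

Define
\[
S_\alpha(T)=\mathcal C^0([0,T];X^2_\alpha)\cap L^2([0,T];X^r_\alpha)\,,
\]
normed by the larger of the two norms. Then
\begin{equation}
\label{eq:S}
\begin{gathered}
\|Uf\|_{S_\alpha(T)}\leq C_S\|f\|_{X^2_\alpha}\,,\\
\|DF\|_{S_\alpha(T)}\leq C_S\|F\|_{L^2([0,T];X^{r'}_\alpha)}\,,\qquad
\|DF\|_{S_\alpha(T)}\leq C_S\|F\|_{L^1([0,T];X^{2}_\alpha)}\,.
\end{gathered}
\end{equation}
To see this, apply \eqref{eq:KT} at each point $(n,Y,z)$ of
$\cY=\bigsqcup_n\rz^{dn}\times Z$, multiply by $e^{\alpha n}$ and take the norm
in $L^2(\cY)$. This norm commutes with the $L^2_t$-norm, and Minkowski's
inequality gives
$\|\cdot\|_{L^\infty_tL^2_\cY}\leq\|\cdot\|_{L^2_\cY L^\infty_t}$ and
$\|\cdot\|_{L^2_\cY L^1_t}\leq\|\cdot\|_{L^1_tL^2_\cY}$. Continuity in time
follows by dominated convergence.

\subsection{The Dyson series in weighted spaces}
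\label{sec:dyson}

Let $h>0$, $\alpha_0<\alpha_1$, and let $V_1,V_2\in L^{r'}(\rz^d;\cz)$ have
norms at most $C_V$. Put
\[
A^+=\sqrt h\,a^*(V_1)\,,\qquad A^-=\sqrt h\,a(V_2)\,,\qquad
K=\tfrac12\sqrt h\,C_V\max(e^{\alpha_1},e^{-\alpha_0})\,.
\]
For $\alpha_0\leq\alpha<\beta\leq\alpha_1$, Lemma~\ref{le:aa} with $p=r$ reads
\begin{equation}
\label{eq:A}
\|A^+f\|_{X^{r'}_\alpha}\leq\frac K{\sqrt{\beta-\alpha}}\|f\|_{X^2_\beta}\,,
\qquad
\|A^-f\|_{X^2_\alpha}\leq\frac K{\sqrt{\beta-\alpha}}\|f\|_{X^r_\beta}\,.
\end{equation}
The Duhamel operator is $\Phi u=DA^+u+DA^-u$.

\begin{proposition}
\label{pr:iter}
For $\alpha_0\leq\alpha<\beta\leq\alpha_1$, $T>0$ and $k\geq1$,
\[
\|\Phi^ku\|_{S_\alpha(T)}\leq
\left(8C_SK\sqrt{\frac T{\beta-\alpha}}\right)^{k}\|u\|_{S_\beta(T)}\,.
\]
\end{proposition}

\begin{proof}
Let $I\subset[0,T]$ be an interval. By \eqref{eq:S}, \eqref{eq:A} and H\"older's
inequality in time,
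\begin{align}
\|\Phi(1_Iu)\|_{S_\alpha(T)}
&\leq C_S\left(\|A^+u\|_{L^2(I;X^{r'}_\alpha)}
   +\|A^-u\|_{L^1(I;X^2_\alpha)}\right)\nonumber\\
&\leq\frac{C_SK}{\sqrt{\beta-\alpha}}
   \left(\|u\|_{L^2(I;X^2_\beta)}+\|u\|_{L^1(I;X^r_\beta)}\right)
\leq2C_SK\sqrt{\frac{|I|}{\beta-\alpha}}\;\|u\|_{S_\beta(T)}\,.
\label{eq:one}
\end{align}
Cut $[0,T]$ into consecutive intervals $I_1,\dots,I_k$ of length $T/k$, and
write $\Phi=\sum_j\Phi_j$ with $\Phi_ju=\Phi(1_{I_j}u)$. Since $\Phi_ju$
vanishes to the left of $I_j$, we have $\Phi_i\Phi_j=0$ for $i<j$. Hence
\[
\Phi^k=\sum_{1\leq j_1\leq\dots\leq j_k\leq k}\Phi_{j_k}\cdots\Phi_{j_1}\,,
\]
and this sum has $\binom{2k-1}k\leq4^k$ terms. In each term, apply
\eqref{eq:one} to the $k$ factors in turn, lowering the exponent by
$(\beta-\alpha)/k$ each time. Every factor has a norm at most
\[
2C_SK\sqrt{\frac{T/k}{(\beta-\alpha)/k}}=2C_SK\sqrt{\frac T{\beta-\alpha}}\,,
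\]
which proves the claim.
\end{proof}

As $\alpha_0$ and $\alpha_1$ are arbitrary, $\Phi$ is bounded from $S_\beta(T)$
to $S_\alpha(T)$ for all real $\alpha<\beta$. The next definition therefore
makes sense.

\begin{definition}
\label{de:sol}
A mild solution on $[0,T]$ with datum $u_0\in\cH$ is a function
$u\in\bigcup_{\beta\in\rz}S_\beta(T)$ such that $u=Uu_0+\Phi u$. Negative times
are treated in the same way.
\end{definition}

\begin{remark}
\label{re:uniq}
Mild solutions are unique. Indeed the difference $w\in S_\beta(T)$ of two of
them satisfies $w=\Phi^kw$ for all $k$. Take
$(\alpha_0,\alpha_1)=(\beta-1,\beta)$ and $0<\tau\leq T$ with
$8C_SK\sqrt\tau<1$. Proposition~\ref{pr:iter} with $k\to\infty$ gives $w=0$ on
$[0,\tau]$. Then $w(\tau+\cdot)$ solves the same homogeneous equation, and
finitely many steps of length at most $\tau$ cover $[0,T]$.
\end{remark}

\section{Number estimates for the model problem}
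\label{sec:main}

In this section $V_1=V_2=V$ is real valued.

\subsection{Main result}

\begin{theorem}
\label{th:main}
For $d\geq3$ there is a constant $C_d>0$ with the following property. Let
$h>0$, $\alpha_1>0$, $V\in L^{\frac{2d}{d+2}}(\rz^d;\rz)$ and $u_0\in\cH$, with
\[
\|V\|_{L^{\frac{2d}{d+2}}}\leq C_V\,,\qquad
\|e^{\alpha_1N}u_0\|_\cH\leq C_{\alpha_1}\,.
\]
Let $\gamma>0$ satisfy $C_de^{\alpha_1}C_V\gamma^{1/2}\leq1$, and set
$T_\alpha=\gamma(\alpha_1-\alpha)$.
\begin{description}
\item[a)] Equation \eqref{eq:model} has a unique mild solution $u$ on
  $[-T_0/h,T_0/h]$. For all $\alpha\in[0,\alpha_1[$ and $|ht|\leq T_\alpha$,
  \begin{equation}
  \label{eq:main}
  \big\|e^{\alpha N}[u(t)-U(t)u_0]\big\|_\cH\leq
  C_dC_Ve^{\alpha_1}C_{\alpha_1}\gamma^{1/2}\sqrt{\frac{|ht|}{T_\alpha}}\,.
  \end{equation}
\item[b)] If in addition $V\in L^2(\rz^d)$, then $u$ is the only solution of
  \eqref{eq:model} in $\mathcal C^0(]-T_0/h,T_0/h[;\cH)$. In particular
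  $u(t)=U_{\mathcal V}(t)u_0$ when $V\in H^2(\rz^d)$.
\end{description}
\end{theorem}

The estimate of \cite[Theorem~5.1]{BN} is \eqref{eq:main} with the smaller
denominator $T_\alpha-|ht|$ in place of $T_\alpha$.

\begin{proof}
\textbf{a)} Take any $C_d\geq8C_S^2$, and $\alpha_0=-\alpha_1$, so that
$K=\frac12\sqrt h\,C_Ve^{\alpha_1}$. For $0\leq\alpha<\alpha_1$ and
$0<ht\leq T_\alpha$,
\[
\rho:=8C_SK\sqrt{\frac t{\alpha_1-\alpha}}
=4C_Se^{\alpha_1}C_V\gamma^{1/2}\sqrt{\frac{ht}{T_\alpha}}\leq\frac12\,.
\]
Proposition~\ref{pr:iter} and \eqref{eq:S} give
$\|\Phi^kUu_0\|_{S_\alpha(t)}\leq\rho^kC_SC_{\alpha_1}$. The Dyson series
$u=\sum_{k\geq0}\Phi^kUu_0$ thus converges in $S_\alpha(t)$, and
\[
\|u-Uu_0\|_{S_\alpha(t)}\leq2\rho\,C_SC_{\alpha_1}\,,
\]
which implies \eqref{eq:main}. Since $\Phi$ is bounded from $S_0(T_0/h)$ to
$S_{-1}(T_0/h)$, it can be applied term by term, and $u$ is a mild solution.
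Uniqueness is Remark~\ref{re:uniq}.

\noindent\textbf{b)} The function $u$ is continuous with values in $\cH$ and
satisfies Duhamel's formula, so it is a solution. Let $v$ be another one.
Lemma~\ref{le:aa} with $p=2$ shows that $(A^++A^-)v$ is continuous with values
in $X^2_{-1}$. By \eqref{eq:S}, $v=Uu_0+D(A^++A^-)v$ then belongs to $S_{-1}(t)$
for all $t<T_0/h$. Hence $v$ is a mild solution and $v=u$.
\end{proof}

\subsection{All macroscopic times}

The time of validity of Theorem~\ref{th:main} shrinks with $\alpha_1$.
Interpolating with the conservation of the norm removes this restriction.

\begin{proposition}
\label{pr:global}
Let $V\in H^2(\rz^d;\rz)$ satisfy $\|V\|_{L^{r'}}\leq C_V$, and set
$\tau=\frac12(eC_dC_V)^{-2}$. For all $h>0$, $\beta\in[0,1]$ and all integers
$m\geq1$,
\[
\big\|e^{2^{-m}\beta N}U_{\mathcal V}(t)u_0\big\|_\cH\leq
4^\beta\,\|e^{\beta N}u_0\|_\cH\qquad\text{when }|ht|\leq m\tau\,.
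\]
\end{proposition}

\begin{proof}
Theorem~\ref{th:main} with $\alpha_1=1$, $\alpha=\frac12$ and $\gamma=2\tau$
gives $\|e^{N/2}U_{\mathcal V}(t)e^{-N}\|\leq2$ for $|ht|\leq\tau$. For unit
vectors $f,g$ with finitely many nonzero components, the entire function
$\zeta\mapsto\langle g,e^{\zeta N/2}U_{\mathcal V}(t)e^{-\zeta N}f\rangle$ is
bounded in the strip $0\leq\mathrm{Re}\,\zeta\leq1$. Its modulus is at most $1$
on the left edge and at most $2$ on the right edge. The three lines theorem
yields $\|e^{\beta N/2}U_{\mathcal V}(t)e^{-\beta N}\|\leq2^\beta$. Now compose
$m$ such bounds, with the exponents $\beta,\beta/2,\dots,2^{1-m}\beta$.
\end{proof}

\section{The system of Breteaux and Nier}
\label{sec:system}

In \cite[Theorem~5.1]{BN} the solution is specified through an auxiliary system
$v=Lv+f$, and the condition on $\gamma$ includes a bound on $\|L\|$, which is
\cite[Proposition~4.5]{BN}. We derive that bound from \eqref{eq:S} and
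\eqref{eq:A}, and check that the system gives the solution of
Theorem~\ref{th:main}. The dyadic partition used below is borrowed from
\cite{BN}.

Keep the notation of Subsection~\ref{sec:dyson}, and for $\gamma>0$ put
\[
\theta_\alpha=\frac{\gamma(\alpha_1-\alpha)}h\,,\qquad\kappa=K\sqrt{\frac\gamma h}\,.
\]
The constant in \eqref{eq:A} then equals
$\kappa/\sqrt{\theta_\alpha-\theta_\beta}$. The unknown is
$v=(v_\infty,v_2,v_1)$, which is $(u^h_\infty,\sqrt h\,u^h_2,u^h_1)$ in the
notation of \cite{BN}, and
\begin{align*}
Lv&=\big(D(A^+v_\infty+v_2+v_1)\,,\;A^-Dv_2\,,\;A^-D(A^+v_\infty+v_1)\big)\,,\\
f&=\big(DA^+Uu_0\,,\;A^-(Uu_0+DA^+Uu_0)\,,\;0\big)\,.
\end{align*}
The norm of their Banach space $\mathcal E$ is the sum of
\begin{gather*}
\sup\sqrt{\frac{\theta_\alpha-t}t}\,\|v_\infty(t)\|_{X^2_\alpha}\,,\qquad
\sup\frac{\sqrt{\theta_\alpha-t}}\kappa\,\|v_2\|_{L^2([0,t];X^2_\alpha)}\,,\\
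\sup\frac{\sqrt{\theta_\alpha-t}}\kappa\,
\|s^{-1/2}v_1(s)\|_{L^1([0,t];X^2_\alpha)}\,,
\end{gather*}
with suprema over $\alpha\in[\alpha_0,\alpha_1[$ and (almost all)
$t\in\,]0,\theta_\alpha[$.

It makes no difference that \cite{BN} writes these objects in center of mass
variables. They are built from $U$, $D$, $DA^+$, $A^-U$, $A^-D$ and $A^-DA^+$,
whose arguments and values are $\cH$-valued in each particle sector. The unitary
map of Subsection~\ref{sec:model} intertwines the two versions of these
operators when $V_1,V_2\in L^2\cap L^{r'}$. In each sector and on bounded time
intervals, both versions are by construction continuous in $V_1,V_2\in L^{r'}$.
So they correspond in general.

\begin{proposition}
\label{pr:L}
The operator $L$ satisfies $\|L\|_{\mathcal L(\mathcal E)}\lesssim\kappa$.
\end{proposition}

\begin{proof}
Let $\|v\|_{\mathcal E}\leq1$, fix $\alpha$ and write $\theta=\theta_\alpha$.
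The intervals $J_\ell=[\theta-\ell,\theta-\ell/2[$, for
$\ell=\theta,\theta/2,\theta/4,\dots$, form a partition of $[0,\theta[$. Set
\[
w_\ell=D(1_{J_\ell}v_2)\,,\qquad
\tilde w_\ell=D\big(1_{J_\ell}(A^+v_\infty+v_1)\big)\,,
\]
so that $Lv=\sum_\ell(w_\ell+\tilde w_\ell,\,A^-w_\ell,\,A^-\tilde w_\ell)$. On
$[0,t]$ only the terms with $\ell\geq\theta-t$ contribute, and for those
$\sum\ell^{-1/2}\lesssim(\theta-t)^{-1/2}$.

Define $\beta<\beta'$ by $\theta_\beta=\theta-\ell/8$ and
$\theta_{\beta'}=\theta-\ell/4$. Let $t\leq\theta$ and $J=J_\ell\cap[0,t]$. We
use the norm of $\mathcal E$ at the exponent $\beta$ for $v_2$ and $v_1$, and at
the exponent $\beta'$, together with \eqref{eq:A}, for $v_\infty$. This gives
\[
\|v_2\|_{L^1(J;X^2_\beta)}\lesssim\kappa\sqrt{|J|/\ell}\,,\qquad
\|v_1\|_{L^1(J;X^2_\beta)}+\|A^+v_\infty\|_{L^2(J;X^{r'}_\beta)}
\lesssim\kappa\sqrt{t/\ell}\,.
\]
As $|J|\leq\min(t,\ell)$, \eqref{eq:S} and then \eqref{eq:A} imply
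\begin{gather*}
\|w_\ell+\tilde w_\ell\|_{S_\alpha(t)}\lesssim\kappa\sqrt{t/\ell}\,,\\
\|A^-w_\ell\|_{L^2([0,t];X^2_\alpha)}\lesssim\kappa^2\ell^{-1/2}\,,\qquad
\|A^-\tilde w_\ell\|_{L^2([0,t];X^2_\alpha)}\lesssim\kappa^2\sqrt t/\ell\,.
\end{gather*}
The last bound and the Cauchy-Schwarz inequality give
\[
\|s^{-1/2}A^-\tilde w_\ell\|_{L^1([0,\theta];X^2_\alpha)}
\lesssim\kappa^2\ell^{-1/2}\,.
\]
Indeed, for $\ell<\theta$ the function $\tilde w_\ell$ is supported in
$[\theta-\ell,\theta]$, where $\|s^{-1/2}\|_{L^2}\lesssim\sqrt{\ell/\theta}$.
For $\ell=\theta$, the interval $[2^{-j-1}\theta,2^{-j}\theta]$ contributes
$\lesssim\kappa^22^{-j/2}\theta^{-1/2}$, which is summable over $j\geq0$.
Summing over $\ell\geq\theta-t$ bounds the three components of $Lv$ as required.
\end{proof}

Return to the setting of Theorem~\ref{th:main}, where $\alpha_0=-\alpha_1$ and
$\kappa=\frac12e^{\alpha_1}C_V\gamma^{1/2}$. If $C_d$ is chosen large enough,
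Proposition~\ref{pr:L} gives
\[
2\|L\|_{\mathcal L(\mathcal E)}\leq C_de^{\alpha_1}C_V\gamma^{1/2}\leq1\,.
\]
By \eqref{eq:S} and \eqref{eq:A}, with the intermediate exponent
$(\alpha+\alpha_1)/2$ for the second component,
\[
\|f_\infty\|_{S_\alpha(t)}\lesssim\kappa C_{\alpha_1}\sqrt{t/\theta_\alpha}\,,
\qquad
\|f_2\|_{L^2([0,\theta_\alpha];X^2_\alpha)}\lesssim
\kappa(1+\kappa)C_{\alpha_1}\theta_\alpha^{-1/2}\,.
\]
So $f\in\mathcal E$, and $v=Lv+f$ has a unique solution in $\mathcal E$. The
proof of Proposition~\ref{pr:L} shows that $v_\infty\in S_\alpha(t)$ for
$t<\theta_\alpha$. Adding the last two equations of the system gives
$v_2+v_1=A^-(Uu_0+v_\infty)$, and the first one then reads
$v_\infty=\Phi(Uu_0+v_\infty)$. By Remark~\ref{re:uniq}, $Uu_0+v_\infty$ is the
solution $u$ of Theorem~\ref{th:main}. Every assertion of
\cite[Theorem~5.1]{BN} is thus recovered.

\end{document}
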